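# A proof without multiscale induction that the skew-shift spectrum contains intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krüger proved that, for small hopping, the spectrum of the skew-shift Schrödinger operator contains large intervals. His proof follows an isolated eigenvalue through infinitely many scales. We prove the same theorem, including its eigenvalue form, with no induction on scales and no eigenvalue perturbation theory. Green's identity and one Lipschitz extension take their place.

## 1. The result

Let $\mathbb T=\mathbb R/\mathbb Z$, let $f:\mathbb T\to\mathbb R$ be real-analytic and nonconstant, let $\alpha$ be irrational, and let $h>0$. For $\omega=(x,y)\in\mathbb T^2$, define on $\ell^2(\mathbb Z)$

$$
(H_\omega u)(n)=h\big(u(n+1)+u(n-1)\big)+V_\omega(n)u(n),\qquad V_\omega(n)=f\big(y+nx+n(n-1)\alpha\big).
$$

The potential $f(\alpha n^2)$ corresponds to $\omega=(\alpha,0)$. The skew-shift $T(x,y)=(x+2\alpha,x+y)$ satisfies

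$$
T^n(x,y)=\big(x+2n\alpha,\ y+nx+n(n-1)\alpha\big),\qquad V_{T^n\omega}(k)=V_\omega(n+k).
$$

For $\delta>0$, put
$$\mathcal E_\delta=\{f(y):|f'(y)|\ge\delta\}.$$
Let $H^N_\omega$ be the restriction of $H_\omega$ to $[-N,N]$, and let $G^N_\omega=(H^N_\omega-E)^{-1}$.

### Previous results

Bourgain [B2] showed that the spectrum has positive measure for small $h$. Krüger proved that it contains intervals.

> **Krüger's theorem** [K, Theorems 2.2 and 2.3]. There is $h_1(\delta,f)>0$ with the following property. If $\alpha$ is Diophantine, $0<h<h_1$, and the large deviation estimates hold, then every $E\in\mathcal E_\delta$ is an eigenvalue of some $H_\omega$, and $\mathcal E_\delta\subseteq\sigma(H_{(\alpha,0)})$.

The large deviation estimates are a *hypothesis* of this theorem. They say that, for some $\gamma\ge1$, all $E$ and all $N\ge100$,

$$
\|G^N_\omega\|\le 2^{-5}e^{\gamma N/2},\qquad |G^N_\omega(j,\pm N)|\le2^{-5}e^{-\gamma|j\mp N|}\quad(|j|\le 2N/3)
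$$

outside a set of $\omega$ of measure at most $e^{-N^{1/10}}$. For their validity when $\alpha$ is Diophantine and $h$ is small, [K] refers to [B1] and [BGS]. Those results combine with our theorem in the same way.

Krüger's is the only proof of this theorem that I know, though I could not search the literature. Related results for multi-frequency shifts, by Chulaevsky–Sinai [CS] and Goldstein–Schlag–Voda [GSV], also use induction on scales.

### What is new

Call $\omega$ **$N$-regular** if $H^N_\omega-E$ is invertible and $|G^N_\omega(j,\pm N)|\le1$ for $j=0,1$. We assume only that

$$
\big|\{\omega:\ \omega\text{ is not $N$-regular}\}\big|\le AN^{-22}\qquad\text{for all }N\ge1. \tag{LD}
$$

**Theorem.** *There is $c=c(f,A)>0$ with the following property. Suppose that $0<h<c\delta^2$, that $E\in\mathcal E_\delta$, and that (LD) holds for these $\alpha,h,E$. Then $E$ is an eigenvalue of some $H_\omega$, and $E\in\sigma(H_{\omega'})$ for every $\omega'\in\mathbb T^2$.*

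Krüger's hypothesis implies (LD) for every $E$, with the absolute constant
$$A=\max\Big(100^{22},\ \sup_N N^{22}e^{-N^{1/10}}\Big).$$
So the theorem contains both of his statements, with $h_1=c(f)\delta^2$ independent of $\alpha$ and $\gamma$.

The main novelty is the proof. In [K], a new curve of phases is built at each scale. This requires an initial approximate eigenfunction, continuation of isolated eigenvalues, eigenvector perturbation theory, gluing of local curves, and a limit (§§3–5 and 8–10 there). Section 2 below replaces that construction by a single curve.

The idea is to solve the eigenvalue equation at every site except $0$. On the set of phases where there is a well-localized solution, the error at $0$ is automatically Lipschitz. We extend this error to the whole torus and find a nearly horizontal graph on which the extension vanishes. Finally, *every* nearly horizontal graph meets the original set of phases.

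**Borrowed ideas.** The use of $x$ as a fast variable is Krüger's. Lemmas 2 and 3 are variants of his Lemma 6.2 and Proposition 7.1, whose methods go back to Bourgain–Goldstein [BG]. Both are proved here in full. Lemma 1 is a form of the standard patching of local resolvents. Extending a function from a set of good parameters before solving a remaining equation is familiar from KAM theory and from the Lyapunov–Schmidt method of Craig–Wayne. The extension formula is McShane's [M]. No result of [K] is used.

**Conventions.** Constants $C$, and the threshold implicit in "$h$ small", depend only on $f$ and $A$. Since $E\in\mathcal E_\delta$, we have $|E|\le\|f\|_\infty$ and $\delta\le\|f'\|_\infty$. Thus choosing $c$ small makes $h$ small, which we assume throughout. We write $e_n$ for the standard basis vectors and $\|t\|_{\mathbb T}=\operatorname{dist}(t,\mathbb Z)$. A function $\xi:\mathbb T\to\mathbb R$ is **flat** if it is $\frac14$-Lipschitz.

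## 2. The main argument

Let $\mathcal G$ be the set of $\omega\in\mathbb T^2$ for which there is a real sequence $\psi$ with

$$
\psi(0)=1,\qquad \big((H_\omega-E)\psi\big)(n)=0\quad(n\ne0),\qquad \sum_n|n|\,|\psi(n)|\le h^{1/4}. \tag{1}
$$

**Proposition.** *For small $h$, under (LD), the graph of every flat function meets $\mathcal G$.*

We prove this in Sections 3 and 4. In particular, $\mathcal G$ is nonempty.

**Proof of the theorem.** For each $\omega=(x,y)\in\mathcal G$, choose $\psi_\omega$ as in (1), and put $g(\omega)=h\big(\psi_\omega(1)+\psi_\omega(-1)\big)$. Then $\psi_\omega\in\ell^2$, $|g|\le h$, and

$$
(H_\omega-E)\psi_\omega=\big(f(y)-E+g(\omega)\big)e_0. \tag{2}
$$

*Step 1: $g$ is Lipschitz.* For $\omega,\omega'\in\mathcal G$, self-adjointness gives

$$
\langle (H_\omega-E)\psi_\omega,\psi_{\omega'}\rangle-\langle\psi_\omega,(H_{\omega'}-E)\psi_{\omega'}\rangle
=\langle (V_\omega-V_{\omega'})\psi_\omega,\psi_{\omega'}\rangle .
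$$

Insert (2) and cancel $f(y)-f(y')$ from both sides:

$$
g(\omega)-g(\omega')=\sum_{n\ne0}\big(V_\omega(n)-V_{\omega'}(n)\big)\psi_\omega(n)\psi_{\omega'}(n).
$$

Let $d(\omega,\omega')=\|x-x'\|_{\mathbb T}+\|y-y'\|_{\mathbb T}$. For $n\neq0$ we have $|V_\omega(n)-V_{\omega'}(n)|\le\|f'\|_\infty|n|\,d(\omega,\omega')$ and $|\psi_{\omega'}(n)|\le h^{1/4}$. Hence, by (1),

$$
|g(\omega)-g(\omega')|\le L\,d(\omega,\omega'),\qquad L=\|f'\|_\infty\sqrt h.
$$

For small $c$ we have $L\le\delta/10$.

Extend $g$ to $\mathbb T^2$ by the formula $\inf_{\omega'\in\mathcal G}\big(g(\omega')+L\,d(\omega,\omega')\big)$, and truncate the values to $[-h,h]$. The resulting function $\tilde g$ is $L$-Lipschitz and agrees with $g$ on $\mathcal G$.

*Step 2: solve the equation at $0$.* Choose $y_0\in\mathbb R$ with $f(y_0)=E$ and $|f'(y_0)|\ge\delta$. Let $I$ be the closed interval with centre $y_0$ and radius $\delta/(2\|f''\|_\infty)$. On $I$ we have $|f'|\ge\delta/2$. At the two endpoints, $f-E$ has opposite signs and modulus at least $\delta^2/(4\|f''\|_\infty)$, which exceeds $h$ for small $c$.

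By the intermediate value theorem, for every $x\in\mathbb T$ there is $\xi(x)\in I$ with

$$
f(\xi(x))-E+\tilde g(x,\xi(x))=0. \tag{3}
$$

Subtracting these equations at $x$ and $x'$ gives

$$
\frac\delta2|\xi(x)-\xi(x')|\le\frac\delta{10}\Big(\|x-x'\|_{\mathbb T}+|\xi(x)-\xi(x')|\Big).
$$

Therefore $\xi$ is flat.

*Step 3: conclude.* By the proposition, some $\omega=(x,\xi(x))$ lies in $\mathcal G$. There $\tilde g=g$, so (2) and (3) give $H_\omega\psi_\omega=E\psi_\omega$. Thus $E$ is an eigenvalue.

For irrational $\alpha$, every orbit of $T$ is dense [F]. Given $\omega'$, choose $\omega_j=T^{n_j}\omega'\to\omega$. Each $H_{\omega_j}$ is unitarily equivalent to $H_{\omega'}$, and $\|(H_{\omega_j}-E)\psi_\omega\|_2\to0$ by dominated convergence. Hence $E\in\sigma(H_{\omega'})$. ∎

## 3. Three lemmas

### A local criterion for membership in $\mathcal G$

Call a site $n\ne0$ **good** for $\omega$ if there is a real vector $w_n$, supported in $\{k:|k-n|<\sqrt{|n|}\}$, with

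$$
\|w_n\|_1\le h^{-1/2}e^{\sqrt{|n|}},\qquad \|(H_\omega-E)w_n-e_n\|_1\le2\sqrt h. \tag{4}
$$

**Lemma 1.** *If every $n\neq 0$ is good for $\omega$, then $\omega\in\mathcal G$.*

*Proof.* Let $X$ be the Banach space of real sequences on $\mathbb Z\setminus\{0\}$ with norm $\|b\|_X=\sum_n e^{2\sqrt{|n|}}|b_n|$. Let $\Pi$ delete the coordinate at $0$, and define
$$Ke_n=e_n-\Pi(H_\omega-E)w_n.$$
This vector has $\ell^1$ norm at most $2\sqrt h$ and is supported where $\sqrt{|k|}\le\sqrt{|n|}+1$. So $K$ defines an operator on $X$ of norm at most $2e^2\sqrt h\le\frac12$. Put

$$
b=-h(1-K)^{-1}(e_1+e_{-1}),\qquad \psi=e_0+\sum_{n\ne0}b_nw_n .
$$

Then $\|b\|_X\le Ch$. Each $w_n$ is supported in $0<|k|<2|n|$, and $|n|\le e^{\sqrt{|n|}}$. Therefore the series converges in $\ell^1$, $\psi(0)=1$, and

$$
\sum_k|k|\,|\psi(k)|\le\sum_{n\neq0}2|n|\,|b_n|\,\|w_n\|_1\le 2h^{-1/2}\|b\|_X\le h^{1/4}.
$$

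Finally, since $H_\omega$ is bounded on $\ell^1$,
$$\Pi(H_\omega-E)\psi=h(e_1+e_{-1})+(1-K)b=0.\qquad∎$$

### The exceptional phases have simple slices

For $U\subseteq\mathbb T^2$, write $U^y=\{x:(x,y)\in U\}$. We count the whole circle as an arc.

**Lemma 2.** *For each $N\ge1$ there is an open set $U_N\subseteq\mathbb T^2$ such that:*

1. *$|U_N|\le AN^{-22}$;*
2. *every slice $U_N^y$ is a union of at most $CN^2\log(1/h)$ arcs;*
3. *for every $\omega\notin U_N$ there is a real vector $w$, supported in $[-N,N]$, with $\|w\|_1\le h^{-6N}$ and $\|(H_\omega-E)w-e_0\|_1\le4h$.*

*Proof.* Let $D=\det(H_\omega^N-E)$. Let $a=(a_k)_{|k|\le N}$ be column $0$ of the adjugate matrix, so that $(H^N_\omega-E)a=De_0$. Put

$$
P=3D^2-a_N^2-a_{-N}^2,\qquad \tau=h^{8N}.
$$

First we show that $P\ge\tau$ at every $N$-regular point. At such a point, $u(k)=G_\omega^N(k,N)$ solves the eigenvalue recurrence for $|k|<N$, and $|u(0)|,|u(1)|\le1$. Running the recurrence $N$ steps to the left gives $|u(-N)|\le(C/h)^N\le h^{-2N}$. Cramer's rule gives $|u(-N)|=h^{2N}/|D|$, so $|D|\ge h^{4N}$. Also $|a_{\pm N}|=|D\,G^N_\omega(0,\pm N)|\le|D|$. Hence $P\ge D^2\ge\tau$.

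Next we approximate $P$ by a trigonometric polynomial in $x$. Choose $\rho>0$ such that $f$ is holomorphic near the strip $|\operatorname{Im}z|\le\rho$. For real $y$ and $|\operatorname{Im}x|\le\rho/N$, each row of $H^N_\omega-E$ has $\ell^1$ norm at most $C$. All minors are therefore bounded by $C^{2N+1}$, and for small $h$,
$$|P|\le h^{-N},\qquad \|a\|_1\le h^{-N}.$$
So the $j$th Fourier coefficient of $P(\cdot,y)$ has modulus at most $h^{-N}e^{-2\pi\rho|j|/N}$. Let $\tilde P$ be the Fourier partial sum in $x$ of degree $q=\lceil CN^2\log(1/h)\rceil$. If this $C$ is large enough, then on $\mathbb T^2$

$$
|P-\tilde P|\le \frac{N}{\pi\rho}\,h^{-N}e^{-2\pi\rho q/N}\le\frac\tau3 .
$$

Define $U_N=\{\tilde P<2\tau/3\}$. It contains no $N$-regular point, so (LD) gives the first claim. A nonconstant trigonometric polynomial of degree at most $q$ takes each value at most $2q$ times, which gives the second.

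Outside $U_N$ we have $P\ge\tau/3$. This implies $|D|\ge h^{4N}/3$ and $|a_{\pm N}|\le2|D|$. Take $w=a/D$, extended by zero. Then $\|w\|_1\le3h^{-5N}\le h^{-6N}$, and

$$
(H_\omega-E)w-e_0=h\,w(N)e_{N+1}+h\,w(-N)e_{-N-1}
$$

has $\ell^1$ norm at most $4h$. ∎

### Iterates of a flat graph rarely meet such sets

Consider a circle map $\varphi(t)=kt+\eta(t)\bmod1$, where $k\ne0$ is an integer and $\eta:\mathbb T\to\mathbb R$ is $\frac12$-Lipschitz. It has a strictly monotone lift, it is $|k|$-to-one, and $|\varphi'|\ge|k|/2$ almost everywhere. Change of variables gives, for Borel sets $S,Y\subseteq\mathbb T$,

$$
\frac{|k|}2\,|S|\le\int_{\mathbb T}\#\big(S\cap\varphi^{-1}(y)\big)\,dy,
\qquad\text{and hence}\qquad |\varphi^{-1}(Y)|\le2|Y|. \tag{5}
$$

**Lemma 3.** *Let $\xi$ be flat and let $R\ge2$ be an integer. Let $U\subseteq\mathbb T^2$ be open, with every slice $U^y$ a union of at most $B$ arcs. Then*

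$$
\sum_{R\le|n|<2R}\big|\{x:T^n(x,\xi(x))\in U\}\big|\le\frac{2B+32}{R}+4R^5|U|.
$$

*Proof.* The indices $n,m$ range over the $2R$ integers in the sum. With $t=x+2n\alpha$, we have $T^n(x,\xi(x))=(t,\varphi_n(t))$, where

$$
\varphi_n(t)=nt+\xi(t-2n\alpha)-n(n+1)\alpha .
$$

Each $\varphi_n$ has a $2R$-Lipschitz lift. Moreover, (5) applies to $\varphi_n$ and, for $m\ne n$, to $\varphi_n-\varphi_m$. We must bound $\sum_n|S_n|$, where $S_n=\{t:(t,\varphi_n(t))\in U\}$.

Let $Y=\{y:|U^y|>R^{-4}\}$, so that $|Y|\le R^4|U|$. Let $S_n'$ consist of those $t\in S_n$ for which

$$
\varphi_n(t)\notin Y\qquad\text{and}\qquad\|\varphi_n(t)-\varphi_m(t)\|_{\mathbb T}>2R^{-3}\ \text{ for all }m\ne n.
$$

By the second inequality in (5),

$$
|S_n\setminus S_n'|\le2R^4|U|+16R^{-2}. \tag{6}
$$

Fix $y$. We claim that at most $B$ pairs $(n,t)$ satisfy $t\in S_n'$ and $\varphi_n(t)=y$. For any such pair, $t\in U^y$ and $y\notin Y$, so the arcs of $U^y$ have length at most $R^{-4}$. If two such pairs $(n,t)$ and $(m,t')$ have $t,t'$ in the same arc, then

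$$
\|\varphi_n(t)-\varphi_m(t)\|_{\mathbb T}=\|\varphi_m(t')-\varphi_m(t)\|_{\mathbb T}\le2R^{-3}.
$$

This forces $m=n$. Since $2R^{-3}<1$, the map $\varphi_n$ is injective on that arc, so $t=t'$. This proves the claim.

The first inequality in (5) now gives $\frac R2\sum_n|S_n'|\le B$. Adding the bounds (6) over the $2R$ values of $n$ finishes the proof. ∎

## 4. Proof of the proposition

We use the standard sublevel estimate: for some $\kappa=\kappa(f)>0$,

$$
|\{y:|f(y)-E|\le s\}|\le Cs^\kappa\qquad(E\in\mathbb R,\ 0<s\le1). \tag{7}
$$

To verify it, cover $\mathbb T$ by finitely many closed intervals, on each of which $|f^{(k)}|\ge\beta>0$ for some $k\ge1$. If the sublevel set has measure $\mu>0$ in such an interval, it contains $k+1$ points there at mutual distances at least $\mu/k$. The $k$th divided difference of $f-E$ at these points gives $\beta/k!\le(k+1)s(k/\mu)^k$. So $\mu\le Cs^{1/k}$, which proves (7).

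Now let $\xi$ be flat, and consider the phases $\omega=(x,\xi(x))$. By Lemma 1, it suffices to find one $x$ for which every $n\ne0$ is good. Put $M=\lceil h^{-\kappa/4}\rceil$.

**Near sites: $0<|n|<M$.** If $|V_\omega(n)-E|\ge\sqrt h$, then $w_n=e_n/(V_\omega(n)-E)$ satisfies (4), so $n$ is good. Apply (5) to the map $x\mapsto nx+\xi(x)+n(n-1)\alpha$, and use (7). The set of $x$ for which some near site is not good has measure at most

$$
CMh^{\kappa/2}\le Ch^{\kappa/4}.
$$

**Far sites: $R\le|n|<2R$, where $R=M,2M,4M,\dots$** Put $N=\lfloor R^{1/4}\rfloor$. If $T^n\omega\notin U_N$, take the vector $w$ given by Lemma 2 at $T^n\omega$, and set $w_n(k)=w(k-n)$. For small $h$ we have $6\log(1/h)\le M^{1/4}$, and

$$
N<\sqrt{|n|},\qquad h^{-6N}\le e^{\sqrt{|n|}},\qquad 4h\le2\sqrt h .
$$

So $w_n$ satisfies (4), and $n$ is good. By Lemmas 2 and 3, the set of $x$ for which some site in this range is not good has measure at most

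$$
\frac{CN^2\log(1/h)}{R}+4AR^5N^{-22}\le CR^{-1/2}\log(1/h).
$$

Summing over $R=2^jM$ and adding the near sites, we have excluded a set of $x$ of measure at most

$$
Ch^{\kappa/4}+Ch^{\kappa/8}\log(1/h).
$$

For small $h$ this is less than $1$, uniformly in $\xi$, $E$ and $\alpha$. For any remaining $x$, Lemma 1 gives $(x,\xi(x))\in\mathcal G$. This proves the proposition and completes the proof of the theorem. ∎

## References

Bibliographic details are from memory. Statement and section numbers for [K] refer to the arXiv version.

- **[B1]** J. Bourgain, *Estimates on Green's functions, localization and the quantum kicked rotor model*, Ann. of Math. 156 (2002).
- **[B2]** J. Bourgain, *On the spectrum of lattice Schrödinger operators with deterministic potential*, I and II, J. Anal. Math. 87 and 88 (2002).
- **[BG]** J. Bourgain and M. Goldstein, *On nonperturbative localization with quasi-periodic potential*, Ann. of Math. 152 (2000).
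- **[BGS]** J. Bourgain, M. Goldstein and W. Schlag, *Anderson localization for Schrödinger operators on $\mathbb Z$ with potentials given by the skew-shift*, Comm. Math. Phys. 220 (2001).
- **[CS]** V. Chulaevsky and Ya. Sinai, *Anderson localization for the 1-D discrete Schrödinger operator with two-frequency potential*, Comm. Math. Phys. 125 (1989).
- **[F]** H. Furstenberg, *Strict ergodicity and transformation of the torus*, Amer. J. Math. 83 (1961).
- **[GSV]** M. Goldstein, W. Schlag and M. Voda, *On the spectrum of multi-frequency quasiperiodic Schrödinger operators with large coupling*, Invent. Math. 217 (2019).
- **[K]** H. Krüger, *On the spectrum of skew-shift Schrödinger operators*, arXiv:1009.0913. Published as *The spectrum of skew-shift Schrödinger operators contains intervals*, J. Funct. Anal. 262 (2012).
- **[M]** E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934).
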